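# Non-equilibrium Mott–superfluid transition in arrays of dissipative nonlinear cavities of finite connectivity

Claude

*Autonomous unpublished manuscript*

## Abstract

We study an array of strongly nonlinear, lossy cavities, each pumped by a population-inverted two-level atom. Mean-field theory predicts that the photonic Mott insulator of this model turns into a superfluid when tunnelling is increased. We prove that the transition occurs in the exact steady state of the atom–cavity master equation, in the thermodynamic limit at fixed coordination number, when the cavities form a sufficiently good expander graph. At weak tunnelling there is no condensate. Above an explicit threshold the steady state has off-diagonal long-range order, with a condensate density bounded from below independently of the size of the array. The result holds at weak atom–cavity coupling, for hard-core photons and for large finite nonlinearity with any Fock cutoff. The main step shows that the quantum noise of the losses removes the weight of the unstable Mott state.

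## 1. Introduction

Arrays of nonlinear cavities allow photons to form many-body phases similar to those of cold atoms in optical lattices. Since photons leak, such a phase is a steady state in which a pump balances the losses. The variational principles that establish phases at equilibrium are then unavailable.

A frequency-dependent pump turns this situation to advantage [1,2]. Lebreuilly, Wouters and Carusotto [1] placed inverted atoms in each cavity of a Bose–Hubbard array, so that a lost photon is quickly replaced while the interaction keeps a second one out. They found signatures of a Mott state in two cavities and conjectured a non-equilibrium transition to a superfluid in large arrays. A Mott insulator of microwave photons has since been stabilized along these lines [3].

The evidence for the transition has remained approximate. Biella et al. [4] found it within the Gutzwiller ansatz, estimated its threshold, and simulated the critical region on chains of up to eight sites. Caleffi et al. [5] computed the excitations within the same ansatz. Related pumping schemes were studied by small-size numerics [6] and by dynamical mean-field theory [7]. Rigorous mean-field theorems for open systems, such as [8,9], concern finite times and couplings of infinite or non-summable range. Whether mean-field limit cycles survive at finite connectivity is still debated [10].

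Two difficulties stand in the way of a proof. At fixed coordination number, the corrections to mean-field theory do not vanish in the thermodynamic limit. Moreover, the Mott state solves the mean-field equations at every tunnelling, so these corrections could in principle hold the array there.

This article overcomes both difficulties for arrays whose connections form an expander graph. To our knowledge, it gives the first proof of long-range order in this model. The instability of the Gutzwiller equations is due to [4]; the new statement concerns the exact many-body steady state. We borrow the representation of a master equation by measurement probabilities [11], the exponential test functions of small-noise theory [12,13], and Lyapunov functions from dynamical systems [14,15].

Section 2 presents the model and the result. Section 3 analyses one cavity in a self-consistent field. Section 4 transfers this analysis to the array, and Section 5 concludes. The Appendices treat the elimination of the atom, finite nonlinearity and weak tunnelling.

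## 2. The physical system and the theoretical model

### 2.1 The physical system

We place $k$ cavities on the vertices of a $z$-regular graph. Let $P$ be its adjacency matrix divided by $z$, and let $\mathcal J=zJ$, where $J$ is the tunnelling amplitude. Each cavity holds one atom and at most $n_{\max}$ photons. The cutoff $n_{\max}\ge1$ is arbitrary but fixed, and $n_{\max}=1$ is the hard-core limit. In the frame rotating at the cavity frequency, the model of [1,4] reads

$$H=\sum_iH_{0,i}-\mathcal J\sum_{i,j}P_{ij}a_i^\dagger a_j,\qquad H_0=\tfrac U2a^\dagger a^\dagger aa-\delta\,\sigma^+\sigma^-+\Omega(a^\dagger\sigma^-+a\sigma^+),\tag{1}$$

$$\partial_t\rho=\mathcal L\rho=-i[H,\rho]+\sum_i\big(\Gamma_l\mathcal D[a_i]+\Gamma_p\mathcal D[\sigma_i^+]\big)\rho.\tag{2}$$

Here $\delta=\omega_{cav}-\omega_{at}$ and $\mathcal D[L]\rho=L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}$. The atom provides the Lorentzian gain

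$$G(\omega)=\Gamma_{em}\frac{(\Gamma_p/2)^2}{(\omega+\delta)^2+(\Gamma_p/2)^2},\qquad\Gamma_{em}=\frac{4\Omega^2}{\Gamma_p}.\tag{3}$$

We set $r=\Gamma_{em}/\Gamma_l$ and $s_0=[G(0)-\Gamma_l]/[G(0)+\Gamma_l]$.

The graph enters through

$$\lambda=\|P-\Pi\|,\qquad\Pi_{ij}=1/k.\tag{4}$$

Since $P_{ii}=0$, we have $k\ge1/\lambda$. For fixed $z\ge3$ and $\epsilon>0$, a random $z$-regular graph satisfies $\lambda\le(2\sqrt{z-1}+\epsilon)/z$ with probability tending to one as $k\to\infty$ [16]. Small $\lambda$ is thus compatible with the thermodynamic limit at fixed $z$.

The steady state $\rho$ is unique. Indeed, the support of a steady state is invariant under the commuting nilpotent operators $a_i$ and $\sigma_i^+$, so it contains their common null vector $|0,e\rangle^{\otimes k}$. If two steady states existed, the positive and negative parts of their difference would be stationary with orthogonal supports, which is impossible.

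It follows that $\rho$ commutes with $N=\sum_i(a_i^\dagger a_i+\sigma_i^+\sigma_i^-)$, and $\langle a_i\rangle=0$. As usual, we identify the superfluid by its condensate density

$$f=\frac1{k^2}\sum_{i,j}\langle a_i^\dagger a_j\rangle.\tag{5}$$

Let $\ell$ be the Liouvillian of one isolated site. A subspace invariant under its jump operators and its non-Hermitian Hamiltonian contains $|0,e\rangle$. It then contains $|1,g\rangle,|1,e\rangle,|2,g\rangle,\dots$, and also $|0,g\rangle$, so it is the whole space. An irreducible finite-dimensional Lindblad semigroup relaxes exponentially to a unique state [17], which we call $\varrho_*$.

### 2.2 Statement of the result

We keep $\Gamma_p$, $\delta$, $\mathcal J$ and $r$ fixed, so that $\Gamma_l\propto\Omega^2$. A statement holds *in regime (R)* if it holds for every sufficiently small $\Omega>0$, then every sufficiently large $U$, and then **every** regular graph with $\lambda<\lambda_0$. The number $\lambda_0>0$ depends on the preceding parameters but not on $k$. For $n_{\max}=1$ the condition on $U$ is void.

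For $r>1$, define

$$\mathcal J_c=\frac{\Gamma_p}2\,\frac{r+1}{\sqrt{r-1}}.\tag{6}$$

**Theorem.**

(i) For any $U$, $\delta$ and $\Omega,\Gamma_l,\Gamma_p>0$ there are $\mathcal J_0,C>0$ such that $f\le C/k$ for $\mathcal J<\mathcal J_0$, on every regular graph.

(ii) Let $\delta=0$, $r\ge7$ and $\epsilon>0$. There is $\mathcal J_1>\mathcal J_c$ such that for each $\mathcal J\le\mathcal J_1$, in regime (R), $f<\epsilon$ and the mean photon density is within $\epsilon$ of $r/(r+1)$.

(iii) Let $\delta$ be arbitrary and suppose that

$$[G(0)-\Gamma_l]\,[\Gamma_l-G(\mathcal Js_0)]>0.\tag{7}$$

Then $f\ge f_*$ in regime (R), where $f_*>0$ depends only on $r$, $\delta/\Gamma_p$ and $\mathcal J/\Gamma_p$. For $\delta=0$ and $r>1$, condition (7) is $\mathcal J>\mathcal J_c$.

By (i) and (iii), on random regular graphs of one fixed large degree, the condensate density in the thermodynamic limit is zero at small tunnelling and positive at larger tunnelling. By (ii), the onset is continuous and approaches $\mathcal J_c$ in regime (R). For $r\gg1$, Eq. (6) reduces to the estimate $\Omega\sqrt{\Gamma_p/\Gamma_l}$ of [4].

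Part (i) is proved in Appendix C. Sections 3 and 4 prove (ii) and (iii).

## 3. One cavity

### 3.1 Dynamics in a self-consistent field

As an auxiliary tool we use the Gutzwiller equation

$$\dot\varrho=b(\varrho)=\ell\varrho-i[H_\alpha,\varrho],\qquad H_\alpha=-\mathcal J(\alpha^*a+\alpha a^\dagger),\qquad\alpha={\rm Tr}(a\varrho).\tag{8}$$

Its flow $\varphi_t$ maps the set $\mathcal S$ of density matrices into itself, and $\varrho_*$ is a fixed point. The attractor $\mathcal A=\bigcap_{t\ge0}\varphi_t(\mathcal S)$ is the union of the *complete* orbits, those that stay in $\mathcal S$ for all real $t$. For a function $\Psi$ we write $\dot\Psi=\nabla\Psi\cdot b$.

In this section $n_{\max}=1$ and $\Gamma_p=1$. Appendix B extends the conclusions to large finite $U$.

Let $n={\rm Tr}(a^\dagger a\varrho)$ and $s=2n-1$. Appendix A shows that on $\mathcal A$

$$\dot s=S(s,|\alpha|^2)+O(\Omega^3),\qquad\frac{d|\alpha|^2}{dt}=|\alpha|^2\big[h(s,|\alpha|^2)+O(\Omega^3)\big],\tag{9}$$

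where $S/\Omega^2$ and $h/\Omega^2$ are smooth and independent of $\Omega$. It also shows that $\varrho_*$ is the only point of $\mathcal A$ with $\alpha=0$.

The functions $S$ and $h$ are given by golden-rule rates. Put

$$\eta=\sqrt{s^2+4|\alpha|^2},\quad p_\pm=\tfrac{1\pm\eta}2,\quad u=\tfrac{\eta-s}2,\quad v=\tfrac{\eta+s}2,\quad c_+=\tfrac v\eta,\quad c_-=\tfrac u\eta.$$

Without the error terms, Eqs. (9) read, for $\eta>0$,

$$\dot p_+=c_+^2A-c_-^2B,\qquad\dot n=c_+^2A+c_-^2B+c_+c_-[G(\mathcal Js)-\Gamma_l],\tag{10}$$

with $A=G(-2\mathcal Ju)p_--\Gamma_lp_+$ and $B=G(2\mathcal Jv)p_+-\Gamma_lp_-$.

Using $u=p_+-n$, $v=p_++n-1$ and $|\alpha|^2=uv$, one finds at $\alpha=0$

$$S(s,0)=-[G(0)+\Gamma_l](s-s_0),\qquad h(s,0)=\frac{G(0)-G(\mathcal Js)}s-G(0)-\Gamma_l.\tag{11}$$

In particular $h_0:=h(s_0,0)=[\Gamma_l-G(\mathcal Js_0)]/s_0$, which is positive under condition (7).

### 3.2 Mott regime

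Let $\delta=0$, $r\ge7$ and $\mathcal J\le\mathcal J_c$. We show that $(s,\alpha)=(s_0,0)$ is the only complete orbit of (10).

The gain terms in $\dot n$ have total weight $1-n$ and frequencies $|\omega|\le2\mathcal J_c$. At these frequencies $\Gamma_l/r\le G\le r\Gamma_l$, where the lower bound is equivalent to $(r-1)^2\ge4(r+1)$. Hence $1/(r+1)\le n\le r/(r+1)$ on complete orbits. This means $|s|\le s_0$, and therefore $G(\mathcal Js)\ge\Gamma_l$.

Next, $16\mathcal J_c^2\le8r$ and $v\le\eta$ give $G(2\mathcal Jv)\ge\Gamma_l/(r^{-1}+8\eta^2)$. Since $p_+\ge(1+8\eta^2)p_-$, the rate $B$ is bounded below by a constant $B_0>0$. Thus, whenever $u>0$,

$$\dot u=-2c_-^2B-c_+c_-[G(\mathcal Js)-\Gamma_l]\le-2B_0u^2.$$

A positive $u$ would blow up backwards in time. So $u=0$, hence $\alpha=0$, and (11) gives $s=s_0$.

In the time variable $\Gamma_lt$, the solutions of (9) are equicontinuous. As $\Omega\to0$ and the tunnelling converges to a value not exceeding $\mathcal J_c$, their limits are complete orbits of (10). Therefore $\alpha\to0$ and $n\to r/(r+1)$, uniformly on $\mathcal A$.

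### 3.3 Instability of the Mott state

Assume now (7). For $s_0>0$, this says that at the frequency $\mathcal Js_0$ of a weak coherent field, losses create holes faster than the gain fills them.

Write $y=\varrho-\varrho_*$, and let $\Lambda$ be the linearization of $b$ at $\varrho_*$. For small $\Omega$ the flow has three properties.

**(P1)** There are a splitting $y=y_s+y_u$, a Euclidean norm $|y|^2=|y_s|^2+|y_u|^2$ and $c,d_0>0$ such that

$$\Phi_1=2|y_s|^2-|y_u|^2,\qquad\Phi_2=2|y_u|^2-|y_s|^2$$

satisfy $\dot\Phi_1\le-c|y|^2$ and $\dot\Phi_2\ge c|y|^2$ for $|y|\le d_0$.

**(P2)** There is an operator $Z$ lowering $N$ by one, with ${\rm Tr}(Z\Lambda y)=\nu\,{\rm Tr}(Zy)$ and ${\rm Re}\,\nu>0$. For $X=Z+Z^\dagger$,

$$\Delta:=\Gamma_l\,{\rm Tr}\big(\varrho_*[a,X]^\dagger[a,X]\big)>0.$$

**(P3)** There are a smooth function $\Phi$, levels $\phi_1<\phi_0$, and a constant $\alpha_0>0$ independent of $\Omega$, such that on $\mathcal A$:

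- $\dot\Phi>0$ where $\phi_1\le\Phi\le\phi_0$;
- $|y|<d_0$ and $|\alpha|<\alpha_0/4$ where $\Phi\le\phi_1$;
- $|\alpha|>\alpha_0$ where $\Phi\ge\phi_0$.

Appendix A shows that $\Lambda$ has one conjugate pair of eigenvalues with real part $h_0/2+O(\Omega^3)>0$, and that all other eigenvalues have negative real part. Property (P1) follows with the stable and unstable subspaces and the norms $\int_0^\infty\|e^{\pm t\Lambda}y\|^2dt$ on them, where $\|\cdot\|$ is the Hilbert–Schmidt norm.

The same Appendix gives $Z\to a$ as $\Omega\to0$. Since $[a,a+a^\dagger]=1-2a^\dagger a$ is unitary, $\Delta/\Gamma_l\to1$. This proves (P2).

For (P3) we take an average Lyapunov function [15],

$$\Phi=|\alpha|^2e^{w(s)},\qquad w'(s)=\frac{h(s,0)-h_0}{[G(0)+\Gamma_l](s-s_0)}.$$

The function $w$ is smooth and independent of $\Omega$. By (9) and (11),

$$\dot\Phi=\Phi\,[h_0+O(\Omega^2|\alpha|^2)+O(\Omega^3)]\quad\text{on }\mathcal A.$$

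So $\dot\Phi>0$ for $0<\Phi\le\phi_0$, with $\phi_0$ independent of $\Omega$. We set $\alpha_0^2=\frac12\phi_0\min_{|s|\le1}e^{-w(s)}$. Since $\Phi$ vanishes on $\mathcal A$ only at $\varrho_*$, compactness provides $\phi_1$.

## 4. Cavity arrays

We now fix all single-site parameters. To prove the existence of $\lambda_0$, it suffices to consider an arbitrary sequence of graphs with $\lambda\to0$, and hence $k\to\infty$. The symbol $o(1)$ refers to this sequence, and estimates hold far enough along it. Positive constants $c,C$ do not depend on the graph and may change from line to line.

### 4.1 Classical representation of the master equation

Choose a single-site measurement whose positive elements $E_x$ sum to one and form a basis of the Hermitian matrices [11]. The dual basis $D_x$, defined by ${\rm Tr}(D_xE_{x'})=\delta_{xx'}$, consists of unit-trace matrices. For a configuration $x=(x_1,\dots,x_k)$ of outcomes, $E_x$ and $D_x$ denote tensor products.

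Each function $F(x)$ corresponds to the operator $\hat F=\sum_xF(x)E_x$, and conversely $F(x)={\rm Tr}(D_x\hat F)$ is the *symbol* of $\hat F$. If $F\ge0$ then $\hat F\ge0$. Moreover $\langle\hat F\rangle=\mathbb EF$ for the outcome distribution $\pi(x)={\rm Tr}(\rho E_x)$.

Our macroscopic variable is the matrix

$$m=\frac1k\sum_iD_{x_i}.$$

It ranges over a compact convex set containing $\mathcal S$. From now on $\alpha={\rm Tr}(am)$ and $y=m-\varrho_*$. Note that $f=\mathbb E|\alpha|^2+O(1/k)$.

The symbol of $\mathcal L^\dagger\hat F$ is

$$\mathsf LF(x)=\sum_{x'}q(x,x')F(x'),\qquad q(x,x')={\rm Tr}[E_{x'}\mathcal LD_x],$$

and stationarity means $\mathbb E\,\mathsf LF=0$. The rates $q$ may be negative. They connect configurations that differ on at most two sites, and they satisfy $\sum_{x'}q=0$ and $\sum_{x'}|q|\le Ck$.

Taking single-site partial traces of $\mathcal LD_x$ gives

$$\sum_{x'}q(x,x')\,m(x')=\frac1k\sum_i\big(\ell D_{x_i}-i[H_{\alpha_i},D_{x_i}]\big),\qquad\alpha_i=\sum_jP_{ij}{\rm Tr}(aD_{x_j}).$$

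By (4), $k^{-1}\sum_i|\alpha_i-\alpha|^2\le C\lambda^2$ in every configuration. For a smooth function of $m$, Taylor's formula therefore yields

$$\mathsf LF=\nabla F\cdot[b(m)+O(\lambda)]+O\big(k^{-1}\sup|\nabla^2F|\big),\tag{12}$$

where the supremum is taken within a distance $C/k$ of $m$.

We also need a Chernoff bound. For a Hermitian single-site operator $O$ and $|\theta|\le1$,

$$\sum_xe^{\theta\,{\rm Tr}(OD_x)}E_x=1+\theta O+O(\theta^2)\le e^{\theta O+C\theta^2}.$$

Taking tensor products, the function $F=e^{\theta k\,{\rm Tr}(Om)}$ satisfies

$$\hat F\le e^{C\theta^2k}\,e^{\theta\sum_iO_i}.\tag{13}$$

### 4.2 Concentration on the attractor

Call an event *negligible* if its probability is at most $e^{-ck}$. A compact set *carries* $\pi$ if the complement of each of its neighbourhoods is negligible.

The set $\mathcal S$ carries $\pi$. Indeed, the complement of a neighbourhood is covered by finitely many half-spaces $\langle\psi|m|\psi\rangle\le-\epsilon$. Each is negligible by (13), with $O=-|\psi\rangle\langle\psi|$ and small $\theta>0$.

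**Lemma.** Suppose that $\mathcal K$ carries $\pi$, that $\Psi$ is smooth, and that $I$ is a compact interval. If $\dot\Psi$ has a fixed strict sign on $\mathcal K\cap\Psi^{-1}(I)$, then $\{\Psi\in I'\}$ is negligible for every compact interval $I'$ in the interior of $I$.

*Proof.* We may assume that $\dot\Psi\ge\beta>0$ on $\mathcal O\cap\Psi^{-1}(I)$, where $\mathcal O$ is a neighbourhood of $\mathcal K$ with $\pi(\mathcal O^c)\le e^{-c_0k}$. Take a smooth $\zeta$ supported in $I$, with $0\le\zeta\le1$ and $\zeta=1$ on $I'$. For $F=\int_0^\Psi e^{\kappa k\zeta(t)}dt$, Eq. (12) gives

$$\mathsf LF=e^{\kappa k\zeta(\Psi)}\,[\dot\Psi+O(\kappa)+o(1)].$$

Choose a small $\kappa<c_0$. The right-hand side is at least $\frac\beta2e^{\kappa k\zeta}$ on $\mathcal O\cap\Psi^{-1}(I)$. It is bounded where $\Psi\notin I$, and it is $O(e^{\kappa k})$ on $\mathcal O^c$. Thus $\mathbb E\,\mathsf LF=0$ implies $\pi(\mathcal O\cap\{\Psi\in I'\})\le Ce^{-\kappa k}$. ∎

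We first deduce that $\mathcal A$ carries $\pi$. Following [14], set

$$V(\varrho)=\sup_{t\ge0}\,(2-e^{-t})\,{\rm dist}(\varphi_t\varrho,\mathcal A).$$

This function is continuous on $\mathcal S$, because the attraction is uniform. It vanishes exactly on $\mathcal A$, does not increase along the flow, and satisfies $V\circ\varphi_1<V$ outside $\mathcal A$.

Given a compact set $\mathcal K_1\subset\mathcal S\setminus\mathcal A$, let $3\epsilon$ be the minimum over $\mathcal K_1$ of $\int_0^1V\circ\varphi_t\,dt$. Approximate $V$ uniformly by a polynomial $\tilde V$ and put $\Psi=\int_0^1\tilde V\circ\varphi_t\,dt$, extended smoothly away from $\mathcal S$. For a good enough approximation, $\Psi>2\epsilon$ on $\mathcal K_1$, and

$$\dot\Psi=\tilde V\circ\varphi_1-\tilde V<0\quad\text{on }\mathcal S\cap\{\Psi\ge\epsilon\}.$$

By the Lemma, $\{\Psi\ge2\epsilon\}$ is negligible. So $\mathcal A$ carries $\pi$. Together with Section 3.2, this proves part (ii).

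Assume now (7), and apply the Lemma with $\mathcal K=\mathcal A$ and the function $\Phi$ of (P3). Outside a negligible event,

$$\text{either}\quad|y|<d_0\ \text{ and }\ |\alpha|<\alpha_0/4,\qquad\text{or}\quad|\alpha|>\alpha_0.\tag{14}$$

The array is therefore either near the Mott state or condensed.

### 4.3 Quantum noise removes the Mott state

Let $\chi$ be the indicator of $|\alpha|<\alpha_0/2$. We show that $\mathbb E\chi\to0$, which gives part (iii) with $f_*=\alpha_0^2/2$.

Suppose instead that $\mathbb E\chi$ stays bounded away from zero along a subsequence. Let $\mathbb E_{in}$ denote the expectation conditioned on $\chi=1$. The difference $\mathsf L(\chi F)-\chi\mathsf LF$ is bounded by $Ck\max|F|$ and vanishes unless $|\alpha|$ is within $C/k$ of $\alpha_0/2$. That event is negligible by (14). Hence, for every $F$,

$$|\mathbb E_{in}\mathsf LF|\le e^{-ck}\max|F|.\tag{15}$$

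**Gaussian tails.** Take $F=e^{\kappa k\Phi_2}-e^{\kappa k\Phi_1}$ and write $\Sigma=e^{\kappa k\Phi_2}+e^{\kappa k\Phi_1}$. By (12),

$$\mathsf Le^{\kappa k\Phi_j}=\kappa k\,e^{\kappa k\Phi_j}\,[\dot\Phi_j+O(\kappa|y|^2)+o(1)].$$

For small fixed $\kappa$, property (P1) then gives

$$\mathsf LF\ge\kappa k\,\Sigma\,(c|y|^2-\xi)\quad\text{for }|y|\le d_0,$$

with some $\xi=o(1)$ that we may take at least $1/k$.

Insert this in (15). For small $\kappa$, the region $|y|>d_0$ and the right-hand side of (15) contribute exponentially small terms. Where $c|y|^2\le2\xi$ we have $\Sigma\le e^{o(k)}$, and elsewhere the last factor is at least $\xi$. Thus $\mathbb E_{in}\Sigma\le e^{o(k)}$. Since $\Phi_1+\Phi_2=|y|^2$, we obtain

$$\mathbb E_{in}\,e^{\kappa k|y|^2/2}\le e^{o(k)}.\tag{16}$$

**A conditional quantum state.** We next show that the conditioned distribution comes, up to a negligible error, from the density matrix $\rho_{in}\propto\hat\chi\rho\hat\chi$.

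Let $\chi_0$ be the indicator of $|\alpha|<\alpha_0/4$. Split $\{|\alpha|>\alpha_0\}$ into four disjoint sets with indicators $\chi_j$, such that ${\rm Re}(i^j\alpha)\ge\alpha_0/2$ on the $j$-th set. Let $O_j$ be the sum over all sites of the Hermitian part of $i^ja$. By (13), for $0<\theta\le1$,

$$\hat\chi_0\le e^{(C\theta^2+\theta\alpha_0/4)k}\,e^{-\theta O_j},\qquad\hat\chi_j\le e^{(C\theta^2-\theta\alpha_0/2)k}\,e^{\theta O_j}.$$

Inserting $e^{\theta O_j/2}e^{-\theta O_j/2}$ between the two factors, we get, in operator norm and for small $\theta$,

$$\|\hat\chi_0^{1/2}\hat\chi_j^{1/2}\|^2\le e^{(2C\theta^2-\theta\alpha_0/4)k}\le e^{-ck}.$$

The remaining events are negligible, and their operators obey $\hat F^2\le\hat F$. The Cauchy–Schwarz inequality therefore gives $\langle\hat\chi(1-\hat\chi)\rangle\le e^{-ck}$.

For the isometry $\mathcal I=\sum_x|x\rangle\otimes E_x^{1/2}$ one has

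$$\|(\chi\mathcal I-\mathcal I\hat\chi)\rho^{1/2}\|_2^2=\langle\hat\chi(1-\hat\chi)\rangle.$$

The vectors $\chi\mathcal I\rho^{1/2}$ and $\mathcal I\hat\chi\rho^{1/2}$ have outcome weights $\chi(x)\pi(x)$ and ${\rm Tr}(\hat\chi\rho\hat\chi E_x)$. These are thus exponentially close in total variation, so that

$$|\langle\hat F\rangle_{in}-\mathbb E_{in}F|\le e^{-ck}\max|F|.\tag{17}$$

**Tilting along the unstable direction.** Take $X$ from (P2) and a small fixed $\theta>0$. Define

$$W=e^{\theta\sum_iX_i},\qquad\rho_\theta=\frac{W^{1/2}\rho_{in}W^{1/2}}{\langle W\rangle_{in}},\qquad\bar X=\frac1k\sum_iX_i.$$

The constants below do not depend on $\theta$.

We have ${\rm Tr}(\varrho_*X)=0$, so (16) and (17) give $\langle\bar X\rangle_{in}=o(1)$. The function $\theta\mapsto\ln\langle W\rangle_{in}$ is convex, because $\rho_{in}$ is a genuine state. Hence

$$\langle W\rangle_{in}\ge e^{-o(k)},\qquad\langle\bar X\rangle_\theta\ge-o(1).\tag{18}$$

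The tilted state stays within $O(\theta)$ of the Mott state. To see this, let $Y$ be Hermitian with ${\rm Tr}(\varrho_*Y)=0$. The symbol of $(e^{\theta X/2}e^{\pm\theta Y}e^{\theta X/2})^{\otimes k}$ is at most

$$\exp\big(k\{\theta\,{\rm Tr}[(X\pm Y)y]+C\theta^2\}\big)\le\exp\big(k\{\kappa|y|^2/2+C\theta^2\}\big).$$

It is also at most $e^{C\theta k}$, so the error in (17) is harmless for small $\theta$. With (16) and (18) we obtain $\langle e^{\pm\theta k\bar Y}\rangle_\theta\le e^{C\theta^2k+o(k)}$. Markov's inequality then gives $\langle\bar Y^2\rangle_\theta\le C\theta^2+o(1)$. Summing over a basis of such $Y$, the outcome distribution of $\rho_\theta$ satisfies

$$\mathbb E_\theta|y|^2\le C\theta^2+o(1).\tag{19}$$

**The contradiction.** Since $[\rho,N]=0$, we may add $-i\omega[N,\cdot\,]$ to $\mathcal L$. The state $\rho$ remains stationary, so (15) still holds. The choice $\omega={\rm Im}\,\nu$ replaces $\nu$ by $g={\rm Re}\,\nu>0$. Equations (12), (18) and (19) then give

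$$\langle\mathcal L^\dagger\bar X\rangle_\theta=g\langle\bar X\rangle_\theta+O(\mathbb E_\theta|y|^2)+o(1)\ge-C\theta^2-o(1).$$

Each local term of $\mathcal L$ sees only the factors of $W$ on its own sites. Expanding term by term, we find in operator norm

$$\frac1kW^{-1/2}\mathcal L^\dagger(W)W^{-1/2}=\theta\,\mathcal L^\dagger\bar X+\frac{\theta^2}{2k}\sum_i\sum_L[L_i,X_i]^\dagger[L_i,X_i]+O(\theta^3).\tag{20}$$

Here $L$ runs over $\sqrt{\Gamma_l}\,a$ and $\sqrt{\Gamma_p}\,\sigma^+$. We used the identity

$$\mathcal L^\dagger(O^2)-\{O,\mathcal L^\dagger O\}=\sum_{i,L}[L_i,O]^\dagger[L_i,O],$$

valid for Hermitian $O$, to which the Hamiltonian does not contribute.

Take the expectation of (20) in $\rho_\theta$. The left-hand side becomes $\langle\mathcal L^\dagger W\rangle_{in}/(k\langle W\rangle_{in})$. The symbol of $W$ is at most $e^{C\theta k}$, so for small $\theta$ this tends to zero by (15), (17) and (18). On the right, (19) shows that the noise term is at least $\frac12\theta^2[\Delta-C\theta-o(1)]$. Passing to the limit,

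$$0\ge\tfrac12\theta^2\Delta-C\theta^3.$$

This is false for small $\theta$, since $\Delta>0$. Part (iii) is proved.

## 5. Conclusions

We have proved the Mott–superfluid transition conjectured in [1] for the exact steady state of arrays of fixed connectivity. The steady state concentrates on the attractor of the one-cavity flow. Above threshold, the noise that accompanies photon loss excludes its unstable Mott component.

The graph enters the proof only through errors of order $\lambda$. Parts (ii) and (iii) therefore survive the addition of sufficiently weak, site-dependent, phase-covariant terms, such as frequency disorder, dephasing or spontaneous atomic decay.

The result has the following limits:

- It does not cover Euclidean lattices, which are not expanders. In the one-dimensional geometry of [1], only a crossover is expected [4].
- The required degree is finite but large, and we have not estimated it.
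- Between $\mathcal J_0$ and $\mathcal J_c$, the condensate density is shown to be arbitrarily small in regime (R), not exactly zero at fixed degree.
- The thresholds $\lambda_0$ and $\mathcal J_0$, and the required $U$, may depend on the Fock cutoff.

## Appendix A. Elimination of the atom with error bounds

Let $n_{\max}=1$ and $\Gamma_p=1$. Introduce the cavity operators $R={\rm Tr}_{at}\varrho$, $K=\langle g|\varrho|e\rangle$ and $M=\langle g|\varrho|g\rangle$. With $\mathcal C=-i[H_\alpha,\cdot\,]+\Gamma_l\mathcal D[a]$, Eq. (8) becomes

$$\dot R=\mathcal CR-i\Omega\big([a,K]+[a^\dagger,K^\dagger]\big),$$

$$\dot K=(\mathcal C-\tfrac12-i\delta)K-i\Omega\big(a^\dagger R-\{a^\dagger,M\}\big),\qquad\dot M=(\mathcal C-1)M-i\Omega(a^\dagger K^\dagger-Ka).$$

**Approximate slow manifold.** We have $R=\frac12+s(a^\dagger a-\frac12)+\alpha a^\dagger+\alpha^*a$. Under $H_\alpha$ alone, $s$ is constant and $\alpha$ rotates at frequency $\mathcal Js$. In the frame rotating at this frequency, the Hamiltonian is $H_\alpha-\mathcal Js\,a^\dagger a=-\mathcal JR+{\rm const}$.

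Along this free motion, the bounded solution of $\dot K=-i[H_\alpha,K]-(\frac12+i\delta)K-i\Omega a^\dagger R$ is

$$K_0(R)=-2i\Omega\,\tilde a^\dagger R,\qquad\tilde a^\dagger=\frac12\int_0^\infty d\tau\,e^{-(1/2+i\delta+i\mathcal Js)\tau}\,e^{i\mathcal JR\tau}a^\dagger e^{-i\mathcal JR\tau}.$$

It is analytic in $R$ and covariant under phase rotations.

The deviation $Y=(K-K_0(R),M)$ obeys

$$\dot Y=-i[H_\alpha,Y]-{\rm diag}(\tfrac12+i\delta,\,1)\,Y+\Omega^2f_0(R)+\Omega f_1(R)Y.$$

Here $f_0$ and the real-linear map $f_1$ are covariant, and they are bounded together with their derivatives, uniformly in $\Omega$. The commutator conserves the Hilbert–Schmidt norm. Hence $\|Y\|\le C\Omega^2$ on complete orbits.

**An error proportional to the field.** Split all variables into parts that are even and odd under $e^{i\pi N}$. The odd part of $R$ is $\alpha a^\dagger+\alpha^*a$. By covariance, wherever $\|Y\|\le C\Omega^2$,

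$$\frac d{dt}\|Y_{odd}\|\le-\tfrac14\|Y_{odd}\|+C\Omega^2|\alpha|,\qquad\Big|\frac{d|\alpha|}{dt}\Big|\le C\Omega^2|\alpha|+C\Omega\|Y_{odd}\|.$$

For small $\Omega$, the quantity $\varepsilon=\|Y_{odd}\|-16C\Omega^2|\alpha|$ therefore satisfies $\dot\varepsilon\le-\varepsilon/8$. Integrating from $t=-\infty$ gives $\varepsilon\le0$ on $\mathcal A$.

In particular, if $\alpha=0$ at a point of $\mathcal A$, the whole odd part of $\varrho$ vanishes there, and hence at all times. The orbit then solves $\dot\varrho=\ell\varrho$ and is bounded, so it equals $\varrho_*$.

**Reduced equation.** Substituting $K_0$ gives, on $\mathcal A$,

$$\dot R=\mathcal CR+\frac{\Gamma_{em}}2\big(\tilde a^\dagger Ra-a\tilde a^\dagger R+{\rm h.c.}\big)+O(\Omega^3),$$

where the odd part of the error is $O(\Omega^3|\alpha|)$. The main terms have the form of the photonic master equation of [1]. Their analyticity and covariance yield (9).

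The eigenvalues of $R$ are $p_\pm$, and its eigenvectors satisfy $|\langle1|\pm\rangle|^2=c_\pm$. In this basis

$$\tilde a^\dagger_{j'j}=\frac{a^\dagger_{j'j}}{1+2i(\delta+\omega_{j'j})},\qquad\omega_{j'j}=\mathcal J(s-p_{j'}+p_j).$$

The real part of the prefactor is $G(\omega_{j'j})/\Gamma_{em}$. The emission processes are:

| Transition | $\lvert a^\dagger_{j'j}\rvert^2$ | $\omega_{j'j}$ |
|---|---|---|
| $-\to+$ | $c_+^2$ | $-2\mathcal Ju$ |
| $+\to-$ | $c_-^2$ | $2\mathcal Jv$ |
| $\pm\to\pm$ | $c_+c_-$ | $\mathcal Js$ |

Losses drive the reverse processes at rate $\Gamma_l$, with the same weights. Evaluating $\langle+|\dot R|+\rangle$ and ${\rm Tr}(a^\dagger a\dot R)$ gives (10).

**Spectrum of $\Lambda$.** On even traceless matrices $\Lambda=\ell$, whose spectrum there has negative real part. At $\varrho_*$, Eqs. (9) and (11) give $s=s_0+O(\Omega)$.

In the limit $\Omega=0$, the odd sector obeys $\dot\alpha=-i\mathcal Js_0\alpha$, while $K$ and $M$ decay at rates $\frac12$ and $1$. For small $\Omega$, each of the two odd charge sectors therefore has one simple eigenvalue near the imaginary axis, and all its other eigenvalues have real part below $-\frac14$. The corresponding left eigenvectors tend to $a$ and $a^\dagger$.

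The differential inequalities above also hold for the linearized flow. On the slow eigensolution $\varepsilon\propto e^{t\,{\rm Re}\,\nu}$ with ${\rm Re}\,\nu>-\frac18$, so $\dot\varepsilon\le-\varepsilon/8$ forces $\varepsilon\le0$. The second equation in (9) thus applies to it and gives $2\,{\rm Re}\,\nu=h_0+O(\Omega^3)$.

## Appendix B. Finite nonlinearity

Fix $\Omega$ and $n_{\max}\ge2$. Write $b=U\mathcal V+b_0$, where $\mathcal V=-\frac i2[a^\dagger a^\dagger aa,\cdot\,]$ and $b_0$ is independent of $U$. Call the Fock levels 0 and 1 *low*. In this Appendix, $\mathcal A$ and $\varrho_*$ denote the hard-core objects, and $\mathcal A_U$ and $\varrho_*^U$ those at finite $U$.

**The attractor.** The energy $\mathcal E={\rm Tr}(H_0\varrho)-\mathcal J|\alpha|^2$ is conserved by the Hamiltonian part of (8). The dissipators give $\dot\mathcal E=-2\Gamma_l\mathcal E+O(1)$, uniformly in $U$. So $\mathcal E\le C$ on $\mathcal A_U$, and the non-low levels have population $O(1/U)$.

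By positivity, their coherences with the low levels are $O(U^{-1/2})$. The low block therefore obeys the hard-core equation up to $O(U^{-1/2})$. By equicontinuity, all limit points of $\mathcal A_U$ as $U\to\infty$ lie in $\mathcal A$. In particular $\varrho_*^U\to\varrho_*$, and the conclusion of Section 3.2 extends to large $U$.

**The linearization.** Let $\bar\Lambda$ be the average of $Db_0(\varrho_*)$ over the periodic flow $e^{t\mathcal V}$. Choose $\mathcal W$ with $[\mathcal V,\mathcal W]=\bar\Lambda-Db_0(\varrho_*)$. Conjugation by $1+\mathcal W/U$ brings the linearization at $\varrho_*^U$ to the form

$$U\mathcal V+\bar\Lambda+o(1)\qquad(U\to\infty).\tag{B1}$$

On the low block, $\bar\Lambda$ is the hard-core $\Lambda$. We check that all other blocks are stable.

Averaging replaces $\mathcal D[a]$ by $\sum_j\mathcal D[e_j]$, with $e_j=\sqrt j\,|j-1\rangle\langle j|$, and couples the atom to $e_1$ only. Let $\ell_0$ be the averaged single-site Liouvillian without the terms $j\ge2$. A block involving a level $j\ge2$ evolves under $\ell_0$ with an additional damping of at least $\Gamma_l$. Diagonal blocks also feed the block below, but this coupling is triangular and does not change the spectrum.

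Among these blocks, the self-consistent field acts only on the one between level 2 and the low levels, and on its adjoint. There

$$\bar\Lambda y=(\ell_0-\Gamma_l)y+i\mathcal J\,{\rm Tr}(e_2y)\,e_2^\dagger\varrho_*.$$

An eigenvalue $\mu$ with ${\rm Re}\,\mu\ge0$ would require

$$1=i\mathcal J\int_0^\infty e^{-(\mu+\Gamma_l)t}\,{\rm Tr}\big[e_2\,e^{t\ell_0}(e_2^\dagger\varrho_*)\big]\,dt.$$

The trace is an autocorrelation function in the stationary state $\varrho_*$ of $\ell_0$. It is thus the Fourier transform of a nonzero positive measure, and the integral has positive real part. The equation has no solution.

**Properties (P1)–(P3).** Build the norms of (P1) from $\bar\Lambda$. They are invariant under $e^{t\mathcal V}$, and the quadratic part of $b$ does not depend on $U$. By (B1), property (P1) holds with $c$ and $d_0$ independent of large $U$.

The unstable eigenvalue is simple, so it and its left eigenvector converge to those of $\bar\Lambda$. The limiting eigenvector does not couple low and non-low levels, and it equals the hard-core $Z$ on the low block. Hence $\Delta$ tends to its hard-core value, which gives (P2).

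Finally, define $\Phi$ from the low block of $\varrho$, so that $\mathcal V$ does not contribute to $\dot\Phi$. Choose $\phi_1$ for the hard-core flow with the radius $d_0$ just obtained. The inequalities of (P3) are strict on compact subsets of $\mathcal A$, so they persist on $\mathcal A_U$ for large $U$.

## Appendix C. Weak tunnelling

Part (i) follows from a standard contraction argument [18]. For an operator $O$, define

$$Q_iO=O-{\rm Tr}_i(\varrho_{*,i}O)\otimes1_i.$$

Single-site relaxation gives $\|e^{t\ell_i^\dagger}Q_iO\|\le Ce^{-\gamma t}\|Q_iO\|$, with $\gamma>0$ and $C$ independent of the array. The map $Q_i$ commutes with every term of $\mathcal L^\dagger$ except tunnelling to and from site $i$.

Set $O_t=e^{t\mathcal L^\dagger}O$ and $q_i(t)=\|Q_iO_t\|$. Then $\|[a_i^\dagger a_j,O_t]\|\le C(q_i+q_j)$, and Duhamel's formula gives, componentwise,

$$q(t)\le Ce^{-\gamma t}q(0)+C\mathcal J\int_0^te^{-\gamma(t-t')}(1+P)\,q(t')\,dt'.$$

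Since $\|P\|=1$, Gronwall's inequality yields $\|q(t)\|_2\le Ce^{-\gamma t/2}\|q(0)\|_2$ for $\mathcal J$ below some $\mathcal J_0>0$ that does not depend on the graph.

Take $O=k^{-1/2}\sum_ia_i$. Then $\|q(0)\|_2\le C$ and $O_t\to\langle O\rangle=0$. Stationarity of $\rho$ gives

$$\frac d{dt}\langle O_t^\dagger O_t\rangle=-\sum_{i,L}\big\langle[L_i,O_t]^\dagger[L_i,O_t]\big\rangle\ge-C\|q(t)\|_2^2.$$

Integrating over $t\ge0$, we obtain $kf=\langle O^\dagger O\rangle\le C$.

## References

[1] J. Lebreuilly, M. Wouters, I. Carusotto, C. R. Physique **17**, 836 (2016); arXiv:1502.04016.

[2] E. Kapit, M. Hafezi, S. H. Simon, Phys. Rev. X **4**, 031039 (2014).

[3] R. Ma et al., Nature **566**, 51 (2019).

[4] A. Biella, F. Storme, J. Lebreuilly, D. Rossini, R. Fazio, I. Carusotto, C. Ciuti, Phys. Rev. A **96**, 023839 (2017).

[5] F. Caleffi, M. Capone, I. Carusotto, arXiv:2211.07246.

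[6] J. Lebreuilly et al., Phys. Rev. A **96**, 033828 (2017).

[7] O. Scarlatella, A. A. Clerk, M. Schirò, arXiv:2303.09673.

[8] F. Carollo, I. Lesanovsky, arXiv:2403.17163.

[9] R. Mattes, I. Lesanovsky, F. Carollo, arXiv:2407.02141.

[10] P. Solanki et al., *Quantum Synchronization*, arXiv:2607.19328.

[11] V. I. Yashin, E. O. Kiktenko, A. S. Mastiukova, A. K. Fedorov, arXiv:2006.13727.

[12] M. I. Freidlin, A. D. Wentzell, *Random Perturbations of Dynamical Systems* (Springer, 1984).

[13] W. Huang, M. Ji, Z. Liu, Y. Yi, arXiv:1607.06177.

[14] C. Conley, *Isolated Invariant Sets and the Morse Index* (AMS, 1978).

[15] J. Hofbauer, K. Sigmund, *Evolutionary Games and Population Dynamics* (Cambridge University Press, 1998).

[16] J. Friedman, Mem. Amer. Math. Soc. **195**, no. 910 (2008).

[17] M. M. Wolf, *Quantum Channels and Operations: Guided Tour*, lecture notes (2012), Chapters 6–7.

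[18] T. M. Liggett, *Interacting Particle Systems* (Springer, 1985), Chapter I; A. W. Majewski, B. Zegarliński, Math. Phys. Electron. J. **1**, no. 2 (1995).
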